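# Exponentially Long Confinement in a Piecewise Linear Map with Virtual Invariant Curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the piecewise linear canonical 2D-map in which Chirikov and Vecheslavov observed numerically a suppression of diffusion by virtual invariant curves. We prove this suppression, for every shape parameter $0<d<1$ and weak perturbation $K$. Consider the values $K\in[K_0,2K_0]$ for which *every* trajectory keeps its momentum within 2 of the initial value during $T$ iterations. They form a fraction at least $(1-o(1))\,T^{-CK_0}$ of that interval, uniformly in $T$. So, although the force is merely Lipschitz, there is no diffusion up to times $\exp(o(1/K))$ for a set of $K$ of density one at $K=0$. Over a fixed range $0<K<K_1$, the probability of a very low finite-time diffusion rate decays more slowly than any power. We also prove that the values of $K$ with a true global invariant curve form a set of Hausdorff dimension one.

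## 1. Introduction: the reach of a virtual curve

A global invariant curve (GIC) of a 2D-map goes around the phase cylinder and stops all transport in momentum. For a weak and sufficiently smooth perturbation, KAM theory supplies such curves. For a force with corners it does not, and resonance overlap suggests global diffusion at a rate given by some power of the perturbation.

Corners do not always destroy the curves, however. Hénon and Wisdom [1] found that two successive singularities can cancel. Bullett [2] proved that the piecewise linear standard map has invariant circles of all rotation numbers, at special values of its parameter $K$. He also found ranges of $K$ with no such circles. Vecheslavov [3] located many special values numerically and measured the growth of the transit time near one of them.

What happens at a value of $K$ chosen at random? Vecheslavov and Chirikov [4] conjectured that a curve existing at a nearby value, a *virtual* invariant curve (VIC), still inhibits the transport. Their computations showed an apparently fractal dependence of the diffusion rate on $K$, with a very slowly decaying probability of strong suppression. In [5] they extended this to the rates of individual trajectories, and noted that the slow decay had no theoretical explanation. To our knowledge, no quantitative lower bound on the probability of suppression has been proved since, nor one on the dimension of the set of special values.

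The present paper proves such bounds. The resulting stability time is exponentially long, as in Nekhoroshev's theorem for analytic systems [6], but the mechanism is different. Roughly, a resonance of order $q$ spoils a $K$-interval of length only $K/q^2$. Summed over resonances, the relative loss is of order $K\ln q$, which stays small up to exponentially large $q$.

Several of our tools are borrowed. The functional equation for an invariant curve is Herman's [7], and the polygons of Section 3 are curves of the kind found in [2]. The associated linear problem is the Kohmoto model, with its trace map [8, 9]. Its spectral jumps at rational frequencies are known [10, 11], and the ordering of its bands is studied in depth in [12]. Lagarias and Rains [13] used a Schrödinger operator for a different piecewise linear map. The new steps are the estimates of spacing in $K$ (Sections 4 and 6) and the bound for all trajectories (Section 5).

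## 2. Model: the map and its confinement time

The map is that of [4, 5]:

$$p_{t+1}=p_t+Kf(x_t),\qquad x_{t+1}=x_t+p_{t+1}. \tag{2.1}$$

The force has period 1 and is given by

$$f(x)=\begin{cases}2x/(1-d), & |x|\le (1-d)/2,\\ (1-2x)/d, & |x-1/2|\le d/2.\end{cases} \tag{2.2}$$

We fix $0<d<1$ and lift the phase $x$ to the real line. It is convenient to measure the perturbation by

$$c=\frac{2K}{d(1-d)}. \tag{2.3}$$

The two slopes of $Kf$ are then $cd$ and $c(d-1)$.

Let $G$ be the set of $K>0$ for which a GIC exists. Define the *confinement time*

$$T(K)=\sup\{T:\ |p_t-p_0|\le2\ \text{ for all }(x_0,p_0)\text{ and all }0\le t\le T\}.$$

The trivial estimate is $T(K)\ge\lfloor2/K\rfloor$.

Given $K_0$, put $\lambda=2K_0/(d(1-d))$. Let $q_*$ be the least denominator of a fraction in the half-open interval $[d-2\lambda,d)$. For every $d$ we have $q_*\to\infty$ as $K_0\to0$. For rational $d$, including the symmetric saw $d=1/2$, we have $q_*\ge\mathrm{const}/K_0$.

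Below, $|\cdot|$ applied to a set is Lebesgue measure, and $C$ denotes constants depending only on $d$.

**Theorem.** *There are $C$ and $K_1>0$ such that the following hold for all $0<K_0\le K_1$.*

*(A) For every integer $T\ge1$,*

$$\frac{\big|\{K\in[K_0,2K_0]:\ T(K)\ge T\}\big|}{K_0}\ \ge\ (1-\delta)\,T^{-CK_0},\qquad \delta=C\Big(\frac1{q_*^{2}}+K_0\ln\frac1{K_0}\Big)<\frac12. \tag{2.4}$$

*(B) $\dim_H\big(G\cap[K_0,2K_0]\big)\ge1-CK_0$. In particular, $\dim_HG=1$.*

*(C) $\operatorname{dist}(K_0,G)\le CK_0/q_*^2$. For rational $d$ this is $O(K_0^3)$.*

Estimate (2.4) has two consequences for diffusion.

First, take $T$ of order $e^{s/K_0}$. The fraction in (2.4) is then at least $e^{-Cs}-o(1)$. Hence, for any function $s(K)\to0$, the inequality

$$T(K)\ge\exp\big(s(K)/K\big) \tag{2.5}$$

holds on a set of density one at $K=0$. For comparison, the rate $D\propto K^{5/2}$ reported in [5] for $d=0$ changes the momentum by unity in a time of order $K^{-5/2}$.

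Second, consider the individual rate $D=(p_t-p_0)^2/t$ used in [5]. If $T(K)\ge t$, then $D\le4/t$ for every trajectory. For $K$ uniformly distributed in $[K_0,2K_0]$ we therefore have

$$\operatorname{Prob}\{\,D\le4/t\ \text{ for all trajectories}\,\}\ \ge\ (1-\delta)\,t^{-CK_0}. \tag{2.6}$$

The exponent vanishes with $K_0$. So for $K$ uniform in $(0,K_1)$ this probability decays more slowly than any power of $t$.

We begin with the true curves and come to the central statistical problem in Section 6.

## 3. Real invariant curves: polygons from a linear problem

Let $w=r/q\in[0,1]$ be a reduced fraction, with denominator also written $q_w$. Put $\chi_n=\lfloor(n+1)w\rfloor-\lfloor nw\rfloor\in\{0,1\}$. On $q$-periodic sequences consider the operator

$$(H_w\psi)_n=2\psi_n-\psi_{n+1}-\psi_{n-1}+c(d-\chi_n)\psi_n. \tag{3.1}$$

Its lowest eigenvalue is simple, with a positive eigenvector. It equals $c(d-d_w(c))$, where

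$$d_w(c)=\max_{\sum\psi_n^2=1}\Big[\sum\chi_n\psi_n^2-\frac{S(\psi)}c\Big],\qquad S(\psi)=\sum(\psi_{n+1}-\psi_n)^2,$$

and the sums run over one period. In particular $d_{0/1}=0$ and $d_{1/1}=1$.

We have $\chi_n-w=h_n-h_{n+1}$ with $h_n=\{nw\}-\frac12$. Summation by parts gives $\sum(\chi_n-w)\psi_n^2\le\sqrt S$, and $\sqrt S-S/c\le c/4$. Together with the constant trial vector, this yields

$$w\le d_w(c)\le w+c/4. \tag{3.2}$$

The maximizer satisfies $\psi_{n+1}-2\psi_n+\psi_{n-1}=c(d_w-\chi_n)\psi_n$. The squared norm of the left side is at most $4S$. First-order perturbation theory therefore gives

$$d_w'(c)=S/c^2\ge\tfrac14\min(d_w,1-d_w)^2. \tag{3.3}$$

For $0<w<1$, the function $d_w(c)$ thus increases strictly from $w$ to 1. If $0<w<d$, there is a unique *critical value* $c_w$ with $d_w(c_w)=d$. Let $K_w$ correspond to it by (2.3). We set $c_w=0$ for $w\ge d$, and $c_{0/1}=\infty$.

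Put $\kappa=\frac14\min(d/2,1-d)^2$. By (3.2) and (3.3),

$$d-w\le c_w/4, \tag{3.4}$$

and, for $d/2\le w<d$ and $0<c\le c_w$,

$$d-d_w(c)\ge\kappa(c_w-c),\qquad \kappa c_w\le d-w. \tag{3.5}$$

**Lemma 1.** *Let $0<w<d$. There is a piecewise linear increasing map $g$, with $g(x+1)=g(x)+1$, which is conjugate to the rotation by $w$ and satisfies*

$$g(x)+g^{-1}(x)=2x+K_wf(x). \tag{3.6}$$

*Moreover, $|g'-1|<c_w$. If $c_w\le1/2$, the variation $V$ of $\ln g'$ over the circle is at most $4c_w$.*

*Proof.* Take $c=c_w$ and the positive solution of $H_w\psi=0$ with $\sum\psi_n=1$. Put $\ell_i=\psi_n$ for $i\equiv(n+1)r \pmod q$. Then

$$\ell_{i+r}+\ell_{i-r}=(2+U_i)\ell_i, \tag{3.7}$$

where $U_i=c(d-1)$ for $0\le i<r$ and $U_i=cd$ for $r\le i<q$. Summing over $i$ gives $\ell_0+\dots+\ell_{r-1}=d$.

Define nodes $X_0=(1-d)/2$ and $X_{i+1}=X_i+\ell_i$. The corners of $f$ are at $X_0$ and $X_r$, so $K_wf'=U_i$ on $(X_i,X_{i+1})$. Let $g$ map $[X_i,X_{i+1}]$ affinely onto $[X_{i+r},X_{i+r+1}]$. The piecewise linear change of variable $X_i\mapsto i/q$ conjugates $g$ to the rotation.

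By (3.7), the two sides of (3.6) have the same derivative. Both $g+g^{-1}-2x$ and $f$ have zero mean, so (3.6) follows.

The slopes of $g$ are $s_i=\ell_{i+r}/\ell_i$. For $W_i=(s_i-s_{i+1})\ell_i\ell_{i+1}$, Eq. (3.7) gives

$$W_i-W_{i-r}=(U_i-U_{i+1})\ell_i\ell_{i+1}.$$

The right side vanishes except at $i\equiv-1$ and $i\equiv r-1$. Hence $W_i$ has a common value $W$ for all $i\not\equiv-1$, while $W_{-1}=W+c\,\ell_{-1}\ell_0$.

Since $\sum(s_i-s_{i+1})=0$, we have $W<0$. Thus $s_0<\dots<s_{q-1}$ and $s_{q-1}-s_0<c$. The product of the slopes is 1, so $s_0<1<s_{q-1}$. Finally, for $c\le1/2$,

$$V=2\ln(s_{q-1}/s_0)\le 2c/(1-c)\le4c.\qquad\square$$

Equation (3.6) says that the curve $p=x-g^{-1}(x)$ is invariant, so $K_w\in G$. For example, $d=1/2$ and $w=1/3$ give $K_w=1/4$.

Any positive limit of values $K_w$ with $c_w\le1/2$ also lies in $G$. Indeed, the maps $g$ are uniformly bi-Lipschitz with rotation numbers in $[0,1]$, and (3.6) passes to a uniform limit.

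## 4. Real invariant curves: order and spacing of the critical values

Fractions $u<v$ form a *Farey pair* if $v-u=1/(q_uq_v)$. For such neighbours, taken in either order, write

$$u\oplus nv=\frac{r_u+nr_v}{q_u+nq_v}.$$

Each $0<w<1$ equals $u\oplus v$ for a unique Farey pair, its left and right *parents*. The left neighbours of $w$ are then $u\oplus nw$, and its right neighbours are $v\oplus nw$, with $n\ge0$.

Let $\tau_w(c,d)$ be the trace of the product over one period of the matrices

$$\begin{pmatrix}2+c(d-\chi_n)&-1\\1&0\end{pmatrix},$$

and put $\xi_w=(\tau_w-2)/c$. We use two standard facts.

The first is Floquet's formula [14]: the determinant of (3.1) on sequences with $\psi_{n+q}=e^{i\theta}\psi_n$ is $\tau_w-2\cos\theta$. As polynomials in $d$, both $\tau_w-2$ and $\tau_w$ therefore have only real roots and a positive leading coefficient. The largest root of $\tau_w-2$ is $d_w(c)$. Also, $\tau_w$ increases strictly in $d$ to the right of its own largest root.

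The second is that, for a Farey pair $u<v$, the word $\chi_0\dots\chi_{q-1}$ of $u\oplus v$ is the word of $u$ followed by that of $v$ [15]. The Cayley–Hamilton and Fricke identities then give, for neighbours in either order and $n\ge1$,

$$\tau_{u\oplus(n+1)v}+\tau_{u\oplus(n-1)v}=\tau_v\,\tau_{u\oplus nv}, \tag{4.1}$$

$$\tau_u^2+\tau_v^2+\tau_{u\oplus v}^2-\tau_u\tau_v\tau_{u\oplus v}=4+c^2. \tag{4.2}$$

The left side of (4.2) is preserved by (4.1), and its value is computed from the pair $0/1$, $1/1$.

In Lemmas 2 and 3 we fix $c>0$ and treat $d$ as a real variable.

**Lemma 2.** *If $u<v$, then $d_u(c)<d_v(c)$. If $w$ has parents $u<v$, then at $d=d_w(c)$*

$$\xi_{u\oplus nw}=\xi_u+n,\qquad \xi_v=\xi_u-1,\qquad \xi_{v\oplus nw}=\xi_v-n. \tag{4.3}$$

*Proof.* For neighbours $y,w$, Eq. (4.2) reads

$$(2\tau_{y\oplus w}-\tau_y\tau_w)^2=(\tau_y^2-4)(\tau_w^2-4)+4c^2.$$

For $d\ge\max(d_y,d_w)$ the right side is positive. The bracket on the left is positive for large $d$, and hence on this whole half-line. We obtain:

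- (i) $d_{y\oplus w}<\max(d_y,d_w)$;
- (ii) if $d_y\le d_w$, then $\xi_{y\oplus w}=\xi_y+1$ at $d=d_w$.

Let $w$ have parents $u<v$. At $d=d_w$ we have $\tau_w=2$, so by (4.1) the sequence

$$\dots,\ \xi_{v\oplus w},\ \xi_v,\ \xi_u,\ \xi_{u\oplus w},\ \dots$$

is an arithmetic progression. If $d_u<d_w$, its step is $+1$ by (ii), which is (4.3). In that case (ii) also excludes $d_y\le d_w$ for every right neighbour $y$ of $w$.

We now prove $d_u<d_v$ for Farey pairs by induction on $q_u+q_v$.

- For $u=0/1$, at $d=0$ we have $\tau_{1/n}=2-nc<2$. So $d_{1/n}>0$.
- If $q_u>q_v$, then $u=u'\oplus v$ with $d_{u'}<d_v$, and (i) applies.
- If $q_u<q_v$ and $u\ne0/1$, the left parent $u'$ of $u$ has $d_{u'}<d_u$ by induction. The preceding paragraph then applies to the right neighbour $v$ of $u$.

Any two fractions are joined by a monotone chain of Farey pairs, which completes the proof. $\square$

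It follows that $c_w$ decreases strictly with $w$ on $(0,d)$. To each Farey pair we attach the interval $J(u,v)=[c_v,c_u]$. A partition of $[0,1]$ into Farey pairs gives a partition of the $c$-axis into such intervals, some of them reduced to the point 0.

**Lemma 3.** *Let $u<v$ be a Farey pair and $n\ge1$.*

*(a) At $d=d_{v\oplus nu}(c)$ we have $0<\xi_u\le1/n+c/4$.*

*(b) Let $c<2$. Then $\tau_v>0$ for $d\ge d_{u\oplus v}(c)$. At $d=d_{u\oplus nv}(c)$ we have $-1/n<\xi_v<0$.*

*Proof.* (a) Positivity follows from Lemma 2. Write $\tau_u=2\cosh\alpha$ and $z_j=\tau_{v\oplus ju}$. Then $z_n=2$, and $z_{n-1}=\tau_u-c$ by (4.3). Solving (4.1) backwards,

$$\tau_v=z_0=2\cosh n\alpha-c\,\frac{\sinh n\alpha}{\sinh\alpha}.$$

Suppose first that $\tau_v<2$. Then $2\sinh\alpha\,\tanh(n\alpha/2)<c$. Put $\sigma=2\sinh(\alpha/2)$, so that $\sigma^2=c\xi_u$. The inequalities $\sinh\alpha\ge\sigma$ and $\sinh(n\alpha/2)\ge n\sigma/2$ give

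$$n\sigma^2<c\sqrt{1+n^2\sigma^2/4}.$$

Thus $\xi_u^2<n^{-2}+c\xi_u/4$, which implies the claim.

Suppose now that $\tau_v\ge2$. Since $d<d_v$, the largest root of $\tau_v$ must lie to the right of $d$. At that root, (4.2) gives $\tau_u^2\le4+c^2$, so $\xi_u\le c/4$. The same bound holds at $d$, because $\tau_u$ is increasing on $[d_u,\infty)$.

(b) For $d\ge d_{u\oplus v}$, both $\tau_u$ and $\tau_{u\oplus v}$ are at least 2. By (4.2), $\tau_v=0$ would force $c\ge2$. So $\tau_v$ is positive and increasing on this half-line. In particular $\xi_v<0$ at $d=d_{u\oplus nv}<d_v$.

At this point put $z_j=\tau_{u\oplus jv}$. Then $z_n=2$, and $z_j>2$ for $j<n$. By (4.3), $z_{n-1}-z_n=c+c\xi_v$. By (4.1), the second differences of $z_j$ equal $c\xi_vz_j\le2c\xi_v$. Summing twice gives

$$0<z_0-z_n\le nc+n^2c\,\xi_v.\qquad\square$$

From now on $d$ is again the fixed parameter of the force, and $\tau_w$, $\xi_w$ are functions of $c$. When $0<c_w<\infty$, statements made at $d=d_w(c)$ apply at $c=c_w$.

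**Lemma 4.** *For a Farey pair $u<v$ with $u\ge d/2$,*

$$|J(u,v)|\le\frac1\kappa\Big(\frac2{q_uq_v}+\frac{c_v}{4q_u^2}\Big). \tag{4.4}$$

*Proof.* If $c_v=0$, then $v\ge d$ and the claim follows from (3.5). So let $c_v>0$.

Let $\psi>0$ be the null vector of $H_u$ when the parameter $d$ is replaced by $d_u(c)$. Multiplying this operator on both sides by $\operatorname{diag}\psi$ gives the Laplacian of a cycle with conductances $\psi_n\psi_{n+1}$. By the matrix-tree theorem, the $n$-th principal cofactor of $H_u$ is $\psi_n^2\sum_m(\psi_m\psi_{m+1})^{-1}$. At that point, by the Cauchy–Schwarz inequality,

$$\frac{\partial\tau_u}{\partial d}=c\sum_n\psi_n^2\sum_m\frac1{\psi_m\psi_{m+1}}\ge c\,q_u^2 .$$

The polynomial $\tau_u-2$ is convex in $d$ beyond its largest root. With (3.5), this gives

$$\xi_u(c_v)\ge q_u^2\big(d-d_u(c_v)\big)\ge\kappa q_u^2(c_u-c_v).$$

It remains to show that $\xi_u(c_v)\le2q_u/q_v+c_v/4$.

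If $q_v>q_u$, then $v=v'\oplus nu$, where $v'$ is the right parent of $u$ and $n\ge q_v/(2q_u)$. Lemma 3(a) gives the bound.

If $q_u>q_v$, then $u=u'\oplus nv$, where $u'$ is the left parent of $v$ and $1\le n\le q_u/q_v$. By (4.3) and Lemma 3(a),

$$\xi_u(c_v)=\xi_{u'}(c_v)+n\le1+c_v/4+n,$$

which again gives the bound. $\square$

The second term in (4.4) is the loss of order $K/q^2$ mentioned in the Introduction. To control such losses on all scales, we also need to compare lengths inside a single interval $J(u,v)$.

**Lemma 5.** *Let $0<w<d$. The function $\varphi_w(c)=\ln(\tau_w(c)/2)$ is concave on the largest interval containing $0$ where $\tau_w>0$. This interval contains $[0,c_w]$, and $P_w=-\varphi_w'(c_w)$ is positive. If $0\le s\le c_w$ and $P_ws\le1/5$, then*

$$\tau_w(c_w+s)\ge2-10P_ws. \tag{4.5}$$

*Proof.* By Floquet's formula with $\theta=\pi/2$, we have $\tau_w=\det(L+cY)$ with $L$ positive definite and $Y$ real diagonal. So all roots $\rho_j$ of $\tau_w$ in the variable $c$ are real, and concavity follows. Also $\tau_w\ge2$ on $[0,c_w]$.

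Put $y_j=1/(\rho_j-c_w)$. Then $\tau_w(c_w+s)=2\prod(1-sy_j)$ and $P_w=\sum y_j$. For $y>-1$ we have $\ln(1+y)\le y-\frac14\min(1,y^2)$. Hence, for $0\le s\le c_w$,

$$0\le\varphi_w(c_w-s)=\sum\ln(1+sy_j)\le P_ws-\tfrac14\sum\min(1,s^2y_j^2).$$

This shows that $P_w>0$. If $P_ws\le1/5$, it also shows that $\sum s^2y_j^2\le4P_ws<1$. Therefore

$$\frac{\tau_w(c_w+s)}2=\frac{\prod(1-s^2y_j^2)}{\prod(1+sy_j)}\ge(1-4P_ws)\,e^{-P_ws}\ge1-5P_ws.\qquad\square$$

## 5. Motion near a virtual invariant curve: all trajectories

Now let $K$ differ slightly from $K_w$. The polygon is no longer invariant, but a trajectory crossing it must land very close to it. We show that it then stays close for a long time.

We use the Denjoy–Koksma inequality [16]. If $\phi$ has zero mean and variation $V$ on the circle, and $q_k$ is the denominator of a continued-fraction convergent of $w$, then

$$\Big|\sum_{j<q_k}\phi(\theta+jw)\Big|\le V.$$

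Its proof uses only $|w-r_k/q_k|\le q_k^{-2}$ with $r_k,q_k$ coprime, so it covers rational $w$.

**Lemma 6.** *Let $0<w<d$ and $c_w\le1/2$. Suppose the partial quotients $a_i$ of $w$ are at most $B$, where $B\ge2$ and $Bc_w\le b$. Put $\gamma=24+324b$. If an integer $T\ge B$ satisfies*

$$q_w\ge T^\gamma,\qquad \varepsilon=|K-K_w|\le T^{-\gamma},$$

*then $T(K)\ge T$.*

*Proof.* Take $g$ from Lemma 1, with $g'$ meaning the right derivative. Let $N=q_k$ be the first convergent denominator of $w$ which is at least $2(B+2)T$. Then

$$N\le2(B+2)(B+1)T\le T^6.$$

*Distortion.* In the rotation coordinate, $\ln g'$ has zero mean and variation $V\le4c_w$. Each $j\le N$ is a sum of at most $a_1+\dots+a_k\le3B\log_2N$ convergent denominators. The Denjoy–Koksma inequality gives

$$\Delta^{-1}\le(g^j)'\le\Delta\quad(0\le j\le N),\qquad \Delta=N^{18b}. \tag{5.1}$$

*Separation.* For $1\le j\le T$, the distance from $jw$ to the integers is at least $1/((B+2)T)\ge2/N$. The points $iw$ with $0\le i<N$ leave no gap longer than $2/N$ on the circle. So the first $N$ images of either arc between a point $z$ and $g^j(z)$ cover the circle. By (5.1),

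$$\operatorname{dist}\big(z,g^j(z)\big)\ge\frac1{N\Delta}\qquad(1\le j\le T), \tag{5.2}$$

with the distance taken mod 1.

*Deviation from the curve.* For a trajectory of (2.1), put $y_t=x_{t+1}-g(x_t)$. Equation (3.6) gives the exact recursion

$$y_{t+1}=g^{-1}(x_{t+1})-x_t+(K-K_w)f(x_{t+1})=\frac{y_t}{\sigma_t}+e_t. \tag{5.3}$$

Here $|e_t|\le\varepsilon$, and $\sigma_t$ is the mean slope of $g$ between $x_t$ and $g^{-1}(x_{t+1})$. We put $\sigma_t=g'(x_t)$ if these two points coincide.

Let $\eta=1/(8N^2\Delta^2)$. We claim that

$$|y_0|\le\varepsilon\quad\Longrightarrow\quad|y_t|\le\eta\quad(0\le t\le T). \tag{5.4}$$

The choice of $\gamma$ ensures that $8N\Delta\varepsilon\le\eta$. Suppose $|y_j|\le\eta$ for all $j\le t$, where $t<T$, and put $z_j=g^j(x_0)$. Telescoping with (5.1) gives $|x_j-z_j|\le j\Delta\eta$.

The interval defining $\sigma_j$ has length at most $2\eta$. It therefore lies within $(T\Delta+2)\eta\le1/(8N\Delta)$ of $z_j$. By (5.2), these neighbourhoods of $z_0,\dots,z_t$ are disjoint on the circle. Consequently

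$$\sum_{j\le t}\big|\ln\sigma_j-\ln g'(z_j)\big|\le V\le2.$$

Every product of consecutive factors $\sigma_j^{-1}$ with $j\le t$ is thus at most $e^2\Delta$. Iterating (5.3) gives

$$|y_{t+1}|\le(t+2)e^2\Delta\varepsilon\le8N\Delta\varepsilon\le\eta,$$

and (5.4) follows by induction.

*Confinement.* By (5.3), $y_ty_{t+1}\le0$ implies $|y_{t+1}|\le\varepsilon$. So after any change of sign, $|y|$ stays at most $\eta$ for $T$ further steps.

For an integer $m$, the sequence $x_t-mt$ is again a trajectory, with deviation $y_t-m$. The same conclusion therefore holds at every integer level. If $m\le y_0<m+1$, then

$$m-\eta\le y_t\le m+1+\eta\qquad(0\le t\le T).$$

Finally, $p_{t+1}=y_t+g(x_t)-x_t$, and the oscillation of $g(x)-x$ is at most $1/4$. Hence $|p_{t+1}-p_1|\le2$ for $0\le t\le T$. The map is invertible, so $(x_1,p_1)$ is an arbitrary initial point. $\square$

## 6. Motion amid virtual invariant curves: the statistics in $K$

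We must now show that many $K$ lie extremely close to values $K_w$ of the kind required in Lemma 6. We work in the interval $I=[\lambda,2\lambda]$ of the variable $c$, with $\lambda$ small in terms of $d$. Put

$$A=\lceil1/(\kappa\lambda)\rceil,\qquad B=A+2.$$

Certain Farey pairs will be called *blocks*. The first block is $(0/1,1/1)$. The *children* of a block $(u,v)$ are the blocks

$$\big(v\oplus(n+1)u,\ v\oplus nu\big),\qquad\big(u\oplus nv,\ u\oplus(n+1)v\big),\qquad1\le n\le A. \tag{6.1}$$

They fill $[u,v]$ except for the two *rejected* pairs

$$\big(u,\ v\oplus(A+1)u\big),\qquad\big(u\oplus(A+1)v,\ v\big). \tag{6.2}$$

The two denominators of a block differ by a factor of at most 2. The smaller one at least doubles in each generation.

In the Stern–Brocot tree, passing to a child means at most $A$ turns to one side followed by one turn to the other. All runs of equal turns therefore have length at most $A+1$. So the endpoints of blocks have partial quotients at most $B$.

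The key fact is that each generation loses only a fraction $O(\lambda)$ of the length in $c$.

**Lemma 7.** *If $(u,v)$ is a block with $J(u,v)\subset I$, the intervals of its two rejected pairs have total length at most $C\lambda\,|J(u,v)|$.*

*Proof.* We first show that

$$\xi_u(c_v)\ge\tfrac12,\qquad\xi_v(c_u)\le-\tfrac14. \tag{6.3}$$

Let $(u,v)$ be a child of $(u',v')$.

For the first type in (6.1), $u=u'\oplus v=v'\oplus(n+1)u'$. By (4.3) and Lemma 3(a),

$$\xi_u(c_v)=\xi_{u'}(c_v)+1>1,\qquad \xi_v(c_u)=\xi_{u'}(c_u)-1\le-\tfrac12+\tfrac{c_u}4.$$

For the second type, $v=u\oplus v'=u'\oplus(n+1)v'$. By (4.3) and Lemma 3(b),

$$\xi_u(c_v)=\xi_{v'}(c_v)+1>\tfrac12,\qquad \xi_v(c_u)=\xi_{v'}(c_u)-1<-1.$$

This proves (6.3). Write $s=c_u-c_v$, so that $s\le\lambda\le c_v$.

The first rejected interval has the form $[c',c_u]$. Lemma 3(a) gives $\xi_u(c')\le C\lambda$, hence $\varphi_u(c')\le C\lambda^2$. By (6.3), $\varphi_u(c_v)\ge\lambda/5$. Since $\varphi_u$ is concave and vanishes at $c_u$,

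$$\frac{c_u-c'}s\le\frac{\varphi_u(c')}{\varphi_u(c_v)}\le C\lambda.$$

The second rejected interval has the form $[c_v,c'']$. By Lemma 3(b), $\tau_v$ is positive on it and $\xi_v(c'')>-1/A$. The concave function $\varphi_v$ lies below its tangent at $c_v$, so

$$P_v(c''-c_v)\le-\varphi_v(c'')\le2\lambda/A.$$

On the other hand, $P_vs\ge\lambda/40$. This is clear if $P_vs>1/5$. Otherwise (4.5) and (6.3) give $2-10P_vs\le\tau_v(c_u)\le2-\lambda/4$.

Thus $(c''-c_v)/s\le80/A\le C\lambda$. $\square$

*The starting set.* Follow each branch of blocks until the smaller denominator first reaches $1/\lambda$. Call the blocks so obtained *starting blocks*. Together with the pairs rejected earlier, they partition $[0,1]$. Let $E_0$ be the union of those starting intervals $J(u,v)$ which lie in $I$. We estimate $|I\setminus E_0|$.

Each pair rejected earlier has an endpoint $w$ with $q_w<2/\lambda$. Its other endpoint has denominator greater than $Aq_w$. Suppose the interval of this pair meets $I$.

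By (3.4), the right endpoint of the pair is at least $d-\lambda/2$. The pair has length less than $1/A\le\lambda$. So both endpoints are at least $d-2\lambda\ge d/2$.

Moreover, $w<d$. If $w$ is the left endpoint, this holds because $c_w\ge\lambda$. If $w$ is the right endpoint and $w\ge d$, then (3.5) puts the whole interval below $1/(\kappa A)\le\lambda$, a contradiction.

By Lemma 4 the interval has length at most $C\lambda/q_w^2$. Rejected pairs on the same side of the same $w$ are nested. So the total loss is at most $C\lambda\sum q_w^{-2}$, summed over $w\in[d-2\lambda,d)$ with $q_w<2/\lambda$.

Distinct fractions with denominators below $2R$ are more than $1/(4R^2)$ apart. At most $1+8\lambda R^2$ of them lie in $[d-2\lambda,d)$. Summing over the ranges $R\le q_w<2R$ with $R=q_*,2q_*,\dots$ gives

$$\sum q_w^{-2}\le C\big(q_*^{-2}+\lambda\ln(1/\lambda)\big).$$

By (3.4) and Lemma 4, a starting interval which meets $I$ has length at most $C\lambda^2$. Those which cross an end of $I$ thus cost at most $C\lambda^2$ in all. We conclude that

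$$|E_0|\ge\lambda\Big(1-Cq_*^{-2}-C\lambda\ln\frac1\lambda\Big). \tag{6.4}$$

*Proof of (A).* Let $E_n$ be the union of the intervals of the $n$-th descendants of the blocks forming $E_0$. By Lemma 7,

$$|E_n|\ge\rho^n|E_0|,\qquad\rho=1-C\lambda. \tag{6.5}$$

These descendants have denominators at least $2^n/\lambda$. By Lemma 4, their intervals have length at most $C\lambda^24^{-n}\le4^{-n}$.

For $T\ge B$, choose $n=\lceil\gamma\log_2T\rceil$, where $\gamma$ is taken from Lemma 6 with $b=2/\kappa+3$. Every $c\in E_n$ lies in some $J(u,v)$ for which

$$q_u\ge T^\gamma,\qquad |K-K_u|\le T^{-\gamma},\qquad Bc_u\le b.$$

Lemma 6 with $w=u$ gives $T(K)\ge T$.

Since $\rho^n\ge(1-C\lambda)T^{-C\lambda}$, Eqs. (6.4) and (6.5) yield (2.4). For $T<B$ we use the result for $T=B$. The extra factor $B^{-C\lambda}\ge1-C\lambda\ln(1/\lambda)$ is absorbed in $\delta$. $\square$

*Proof of (B).* Each point of the compact set $E=\bigcap E_n$ is a limit of critical values. It therefore corresponds to a point of $G$, by the remark after Lemma 1.

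Distribute unit mass over the intervals of $E_0$ in proportion to length. Then repeatedly divide the mass of each interval among its children in the same way. This defines a probability measure $\mu$ on $E$. By Lemma 7, an interval $J$ of generation $n$ receives mass at most $\rho^{-n}|J|/|E_0|$.

An interval of length $h\in(4^{-n-1},4^{-n}]$ meets intervals of generation $n$ of total length at most $12h$. Its measure is therefore at most

$$\frac{12\,h\,\rho^{-n}}{|E_0|}\le\frac{12}{|E_0|}\,h^{1-C\lambda}.$$

The mass distribution principle [17] gives $\dim_HE\ge1-C\lambda$. Letting $K_0\to0$ gives $\dim_HG=1$. $\square$

*Proof of (C).* In the Farey sequence of order $N$, choose consecutive fractions $u<v$ with $\lambda\in J(u,v)$. Then $q_uq_v\ge N$. For large $N$, Eq. (3.4) gives $u\in[d-2\lambda,d)$, so $q_u\ge q_*$. By Lemma 4,

$$0\le c_u-\lambda\le\frac1\kappa\Big(\frac2N+\frac\lambda{4q_*^2}\Big).$$

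Since $K_u\in G$, letting $N\to\infty$ proves the claim. $\square$

## 7. Conclusion: is the exponential scale the true one?

The suppression of diffusion conjectured in [4] and studied numerically in [5] holds for most weak perturbations. It applies to all trajectories at once, chaotic or regular, and lasts for an exponentially long time.

The proof also identifies a source of the slowly decaying probability. Each generation of resonances removes only a fraction $O(K)$ of the remaining parameters, while the guaranteed confinement time grows geometrically. The result is a power-law lower bound whose exponent is $O(K)$. The same estimate gives the dimension bound $1-O(K)$ for the parameters with true invariant curves.

The theorem has definite limits. It concerns small $K$, and no attempt was made to optimize its constants. It does not compute the empirical exponents which [5] reports near $K=1/3$. It bounds the diffusion rate at finite times, and says nothing about the limit $t\to\infty$ at a fixed $K\notin G$.

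Finally, we used only one family of curves, those on which one corner of the force is mapped to the other in a single step. Other families can only add to the set of confining parameters. Whether they can raise the typical value of $\ln T(K)$ above the order $1/K$ is not decided here.
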